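# Domb and Almkvist–Zudilin sums modulo p⁴ at split and inert primes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $p>3$ is prime. Let $D_n$ and $b_n$ be the Domb and Almkvist–Zudilin numbers,
$$D_n=\sum_k\binom nk^2\binom{2k}k\binom{2n-2k}{n-k},\qquad b_n=\sum_k\binom{2k}k\binom{3k}k\binom n{3k}\binom{n+k}k(-3)^{n-3k}.$$
Put $\mathcal D(t)=\sum_{n<p}D_nt^n$ and $\mathcal B(t)=\sum_{n<p}b_nt^n$. Define

- $m_p=4x^2-2p$ if $p=x^2+3y^2\equiv1\pmod 3$;
- $m'_p=4x^2-2p$ if $p=x^2+9y^2\equiv 1\pmod{12}$;
- $m'_p=2p-2x^2$ if $p\equiv5\pmod{12}$ and $2p=x^2+9y^2$.

In the remaining cases put $m_p=0$ and $m'_p=0$ respectively.

### Known results

Z.-H. Sun [S, Theorems 5.1–5.3] proved
$$\mathcal D(\tfrac1{16})\equiv\mathcal D(\tfrac14)\equiv m_p,\qquad \mathcal B(-\tfrac1{27})\equiv\mathcal B(-\tfrac13)\equiv m'_p\pmod{p^2},\tag{1}$$
and stated conjectures for all four sums modulo $p^3$. Mao and Liu [ML] proved the conjectures for the two Domb sums.

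Beukers [B] proved a general power series congruence modulo $p^3$. From it he deduced congruences modulo $p^3$ at points with complex multiplication (CM), for primes that **split** in the CM field. He leaves open whether a modular approach works for inert primes. Sun and Ye [SY] and Calderon [C] give further applications of his theorem. At inert primes, [C] proves divisibility by $p^2$ for the Domb sums of discriminants $-60$ and $-156$.

I know of no earlier determination of the sums (1) modulo $p^4$, and no proof of the inert case of Sun's conjecture for $\mathcal B$.

### New results

Let $E_k$ be the Eisenstein series with constant term $1$, let $G_k=-\frac{B_k}{2k}E_k$, and let $\partial=q\,d/dq$. The derivation $\partial$ preserves $\mathbb Q[E_2,E_4,E_6]$. Hence
$$\rho^+=\frac{G_{p-3}}{E_{p-1}},\qquad \rho^-=\frac{\partial G_{p-3}}{\partial E_{p-1}}$$
are rational functions of $(E_2,E_4,E_6)$. Define rational numbers of Bernoulli–Hurwitz type by
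$$h_p=\rho^{\pm}(1,5,11),\qquad h'_p=\operatorname{Tr}_{\mathbb Q(\sqrt3)/\mathbb Q}\Big((\sqrt3-1)\,\rho^\pm(2,\,19-6\sqrt3,\,98-42\sqrt3)\Big).$$
The sign is $(\frac{-3}p)$ for $h_p$ and $(\frac{-1}p)$ for $h'_p$. Write $\Gamma_p$ for Morita's $p$-adic Gamma function.

**Theorem 1.** The numbers $h_p,h'_p$ are defined and $p$-integral. Modulo $p^4$,
$$\mathcal D(\tfrac1{16})\equiv M_1-4p^3h_p,\qquad \mathcal D(\tfrac14)\equiv M_2-12p^3h_p,$$
$$\mathcal B(-\tfrac1{27})\equiv M_3-p^3h'_p,\qquad \mathcal B(-\tfrac13)\equiv M_4-7p^3h'_p,$$
with the following main terms.

- If $p\equiv1\pmod3$, then $M_1=M_2=m_p-p^2/m_p$.
- If $p\equiv2\pmod3$, then $M_1=(-1)^{(p-1)/2}\frac{p^2}{36}\Gamma_p(\frac16)^2\Gamma_p(\frac13)^2$ and $M_2=-2M_1$.
- If $p\equiv1\pmod4$, then $M_3=M_4=m'_p-p^2/m'_p$.
- If $p\equiv3\pmod4$, then $M_3=-\frac{rp^2}{144}\Gamma_p(\frac14)^4$ and $M_4=-15M_3$. Here $r\in\mathbb Z_p$ is determined by $r^4=9$ and $r\equiv(\frac6p)3^{(p+1)/4}\pmod p$.

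The correction terms cancel in $3\mathcal D(\frac1{16})-\mathcal D(\frac14)$ and in $7\mathcal B(-\frac1{27})-\mathcal B(-\frac13)$. For example, if $p=x^2+3y^2$, then
$$3\sum_{n<p}\frac{D_n}{16^n}-\sum_{n<p}\frac{D_n}{4^n}\equiv 8x^2-4p-\frac{p^2}{2x^2-p}\pmod{p^4}.$$
They cannot be omitted from the individual sums, since $h_7\equiv5$ and $h'_7\equiv-1\pmod 7$.

**Corollary.** The conjecture on $\mathcal B$ modulo $p^3$ stated in [S, §1] holds. In particular,
$$\mathcal B(-\tfrac13)\equiv-15\,\mathcal B(-\tfrac1{27})\equiv \gamma\,p^2\binom{\lfloor p/3\rfloor}{\lfloor p/12\rfloor}^{-2}\pmod{p^3},$$
where $\gamma=-\frac53$ for $p\equiv7\pmod{12}$ and $\gamma=\frac56$ for $p\equiv11\pmod{12}$.

Theorem 1 follows from two general results, which also cover the Apéry numbers.

- **Theorem 2** lifts Beukers' power series congruence from $p^3$ to $p^4$ for these three sequences.
- **Theorem 3** determines the truncated sum and its Ramanujan-type companion modulo $p^4$ at **every** CM point of discriminant prime to $p$, whether $p$ is split or inert.

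## 2. A power series congruence modulo p⁴

Let $u_n$ be the Domb, Almkvist–Zudilin (AZ) or Apéry numbers. Then $u_0=1$ and
$$(n+1)^3u_{n+1}=(2n+1)(an^2+an+b)u_n-cn^3u_{n-1}.$$
Write $\eta_d=\eta(d\tau)$ and $q=e^{2\pi i\tau}$. We use the following data.

| | $(a,b,c)$ | $t$ | $F$ | $\ell$ | $(e_1,e_2,e_3,e_6)$ |
|---|---|---|---|---|---|
| Domb | $(10,4,64)$ | $-\big(\frac{\eta_2\eta_6}{\eta_1\eta_3}\big)^6$ | $\frac{(\eta_1\eta_3)^4}{(\eta_2\eta_6)^2}$ | 3 | $(72,-24,-24,8)$ |
| AZ | $(-7,-3,81)$ | $\big(\frac{\eta_3\eta_6}{\eta_1\eta_2}\big)^4$ | $\frac{(\eta_1\eta_2)^3}{\eta_3\eta_6}$ | 2 | $(-84,42,12,-6)$ |
| Apéry | $(17,5,1)$ | $\big(\frac{\eta_1\eta_6}{\eta_2\eta_3}\big)^{12}$ | $\frac{(\eta_2\eta_3)^7}{(\eta_1\eta_6)^5}$ | 6 | $(-36,6,-4,6)$ |

The following facts are classical; see [CV], [CZ] and [B, Appendix C].

- $F=\sum u_nt^n$. With $\theta=t\,d/dt$, the functions $F,\tau F,\tau^2F$ are annihilated by $\mathcal L=\theta^3-t(2\theta+1)(a\theta^2+a\theta+b)+ct^2(\theta+1)^3$.
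- The form $\Lambda=\partial t/t$ satisfies $\Lambda^2=(1-2at+ct^2)F^2$.
- $t$ is a Hauptmodul for $\Gamma_0(6)$ extended by the Atkin–Lehner involution $w_\ell$. The other two Atkin–Lehner involutions send $t$ to $1/(ct)$.
- $F$ has weight 2 on $\Gamma_0(6)$, and $F|w_\ell=-F$. Its only zeros are simple zeros at the two cusps where $t$ has a pole.

Put
$$f=1/F,\quad A=E_{p-1},\quad F_p=\sum_{n<p}u_nt^n,\quad \mathcal G=(b-ct)F\Lambda,\quad \mathcal E=\sum_{d\mid6}e_dG_{p-3}(d\tau).$$
The form $\mathcal G$ is holomorphic of weight 4. Its coefficients through $q^4$ in the three cases are
$$(4,72,456,1368,3528),\qquad -(3,84,420,2028,3108),\qquad (5,-36,-276,-1116,-2196).$$
Sturm's bound therefore gives $\mathcal G=\sum_{d\mid 6} d^3e_dG_4(d\tau)$.

Let $V$ be the substitution $q\mapsto q^p$, and let $U\sum a_nq^n=\sum a_{pn}q^n$. Both $\partial^3G_{p-3}$ and $G_4-VG_4$ are congruent to $\sum_{p\nmid n}\sum_{j\mid n}j^3q^n$ modulo $p$. Hence
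$$\partial^3\mathcal E\equiv\mathcal G-\mathcal G^p\pmod p.\tag{2}$$

For $p\ge7$, $\mathcal E$ is a $p$-integral modular form of weight $p-3$. For $p=5$ it differs from one by $(\sum e_d/d)G_2$, and $\sum e_d/d$ equals $\frac{160}3$, $-60$ or $-\frac{100}3$, which is $0$ modulo $5$. We only use $\mathcal E$ modulo $p$, so we may treat it as modular in this case too.

For any function $y(t)$,
$$\partial^3(yf)=F\Lambda\,\mathcal Ly,\tag{3}$$
because both sides are third-order operators in $y$ with the same kernel and leading coefficient. Taking $y=1$ gives the first of the identities
$$\partial^3f=-t\mathcal G,\qquad 2f\partial^2f-(\partial f)^2=R,\quad\text{where } R=ct^2-2bt.\tag{4}$$
The second follows from the first by comparing derivatives and constant terms.

**Theorem 2.** In $\mathbb Z_p[[q]]$,
$$F_p(t(\tau))\equiv\frac{F(\tau)}{F(p\tau)}-p^3\,t^pF\,\mathcal E\pmod{p^4}.$$

*Proof.* We first recover Beukers' congruence modulo $p^3$, with control of the error.

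In weight $-2$ the Hecke operator satisfies $p^3T_pf=Vf+p^3Uf$. It commutes with the Atkin–Lehner involutions, which permute the four cusps transitively. So $H=F\cdot(Vf+p^3Uf)$ is invariant under $w_\ell$ and has poles only where $t$ does. Thus $H$ is a polynomial in $t$. Its coefficients are integers, since $\mathbb Z[[q]]=\mathbb Z[[t]]$.

Let $w$ be an involution with $t|w=1/(ct)$. Then $f|w$ has a simple pole at $\infty$, and $H|w=q^{1-p}+\cdots$. So $H$ has degree $p-1$ and leading coefficient $c^{p-1}$.

Since $Vf=1-bt^p+\cdots$, we get $H=F_p+p^3K$. Here $K\in\mathbb Z[t]$ is the truncation of $F\cdot Uf$ to degree less than $p$. Therefore
$$Z:=\frac{F_pf-Vf}{p^3}=Uf-Kf\in q^p\mathbb Z[[q]].$$
The coefficient of $t^p$ in $Z$ shows that $u_p\equiv b\pmod p$. The leading coefficient of $H$ shows that $u_{p-1}\equiv1\pmod p$.

The recurrence gives $\mathcal LF_p=-p^3t^p(u_p-cu_{p-1}t)$. By (2)–(4),
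$$\partial^3Z=-t^p(u_p-cu_{p-1}t)F\Lambda+V(t\mathcal G)\equiv-t^p(\mathcal G-\mathcal G^p)\equiv-\partial^3(t^p\mathcal E)\pmod p.$$
Consequently the reduction of $J=(Z+t^p\mathcal E)F^p$ lies in $q^p\mathbb F_p[[q^p]]$.

Now $A\equiv1\pmod p$, and $T_p\equiv U\pmod p$ in weight $p-3$. Hence
$$J\equiv\big(T_p(fA)-KfA+t^p\mathcal E\big)F^p\pmod p.$$
The bracket has weight $p-3$. Its poles lie at the zeros of $F$ and have order at most $p$. So the right side is a holomorphic modular form of weight $3(p-1)$.

Divide its reduction by $A^3$. The reduction of $A$ is the Hasse invariant, which has simple zeros. We obtain a rational function on $X_1(6)_{\overline{\mathbb F}_p}$ whose poles have order at most $3$. Its $q$-expansion shows that its differential vanishes, so it is a $p$-th power. As $p>3$, it has no poles and is constant. It vanishes at $\infty$, so it is zero. Thus $Z\equiv-t^p\mathcal E\pmod p$. ∎

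## 3. Extension to the supersingular locus

The Frobenius lift $q\mapsto q^p$ does not extend over supersingular points. We therefore convert Theorem 2 into a statement about crystalline Frobenius, which exists at every point. We use the standard theory in [K1], including its Appendices 1 and 2.

Let $W=W(\overline{\mathbb F}_p)$, with Frobenius $\sigma$. Let $Y=Y_1(6)_W$, a projective line minus four cusps. Let $\mathcal H$ be $H^1_{\rm dR}$ of the universal elliptic curve.

An invariant differential $\omega$ determines a model $y^2=4x^3-g_2x-g_3$ with $\omega=dx/y$. A *frame* is a basis $(\omega,\xi)$ of $\mathcal H$ with $\xi=x\,dx/y-\frac e{12}\omega$ for some scalar $e$.

By a quasimodular form we mean a polynomial in $E_2$ whose coefficients are $p$-integral weakly holomorphic forms of level 6. We evaluate it at a frame by evaluating the coefficients at $\omega$ and putting $E_2=e$.

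The Tate curve has a canonical frame, at which evaluation gives the $q$-expansion. It satisfies
$$\nabla_\partial\omega=\xi,\quad\nabla_\partial\xi=0,\quad\varphi_V\omega=p\omega,\quad\varphi_V\xi=\xi,\tag{5}$$
where $\varphi_V$ is the Frobenius attached to $q\mapsto q^p$.

For a modular form $g$ of weight $k$ and $j\le3$, put
$$s_j(g)=\sum_{n=0}^j(-1)^n\frac{\partial^ng}{n!}\,\omega^n\xi^{j-n}\in\operatorname{Sym}^j\mathcal H.$$

**Lemma 1.** If $k+j=0$, then $s_j(g)$ is independent of the frame. If $k+j=p$, then $s_j(g)$ modulo $p$ has *weight $p$*: the change $(\omega,\xi)\mapsto(z\omega,z^{-1}\xi+h\omega)$ multiplies it by $z^{-p}$.

*Proof.* Scaling by $z$ multiplies $s_j(g)$ by $z^{-k-j}$. The change $\xi\mapsto\xi+h\omega$ replaces $E_2$ by $E_2-12h$. The standard identity $12\frac{d}{dE_2}\partial^ng=n(k+n-1)\partial^{n-1}g$ gives $\frac d{dh}s_j(g)=(k+j)\,\omega\,s_{j-1}(g)$. Since $s_j(g)$ has degree less than $p$ in $h$, both claims follow. ∎

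**Proposition.** Let $P\in Y(W)$. Let $\varphi$ be the $\sigma$-linear crystalline Frobenius on $\mathcal H_P$ and its symmetric powers. For a frame at $P$, put $\omega_1=\varphi(\omega)/p$ and $\xi_1=\varphi(\xi)$. Then
$$s_2(F_pf)=\varphi\big(s_2(f)\big)+p^3\Delta\tag{6}$$
with $\Delta\in\operatorname{Sym}^2\mathcal H_P$. Moreover, modulo $p$,
$$\xi_1\equiv A\xi-(\partial A)\omega,\qquad \xi_1\Delta\equiv-t^p\Big(s_3(\mathcal E)+\tfrac16A\mathcal G\,\omega^3-\tfrac16\mathcal G^p\omega_1^3\Big).\tag{7}$$

*Proof.* Choose a coordinate $z$ on $X_1(6)$ with its zero at $\infty$ and its pole at another cusp. Extend $\sigma$ to the $p$-adic completion of $Y$ by
$$\sigma(z)=z^p+\sigma(z(P))-z(P)^p.$$
This lift is compatible with $P$. The resulting Frobenius $\varphi$ on $\mathcal H$ therefore specializes to the crystalline Frobenius at $P$. We prove (6) and (7) on all of $Y$.

By Lemma 1, $s_2(f)$ and $s_2(F_pf)$ are global sections. Every term of the second congruence in (7), and each side of the first, has weight $p$. For $s_3(\mathcal E)$ and $A\xi-(\partial A)\omega=s_1(A)$ this is Lemma 1. For the other terms it follows from semilinearity and $\varphi(\omega)\in p\mathcal H$.

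So the assertions concern sections of vector bundles on $Y$ modulo powers of $p$. By the $q$-expansion principle, it suffices to check them in the Tate frame.

The lift $\sigma$ extends to the $p$-adic completion of $W((z))=W((q))$. There we can write $\sigma(q)=q^p\exp(p\varepsilon)$ with $\varepsilon$ integral. The Taylor formula for a change of Frobenius lift reads
$$\varphi=\sum_{n\ge0}\frac{(p\varepsilon)^n}{n!}\,\varphi_V\circ\nabla_\partial^n.$$
By (5), $\xi_1=\xi$ and $\omega_1=\omega+\varepsilon\xi$. This proves the first congruence of (7).

By (4) and (5), $\varphi_Vs_2(f)=s_2(Vf)$ and $\nabla_\partial s_2(f)=-\frac12t\mathcal G\,\omega^2$. Also $p^n/n!\equiv0\pmod{p^4}$ for $n\ge4$. The terms with $n\le3$ give
$$\varphi s_2(f)\equiv s_2(Vf)-\frac{p^3}6(t\mathcal G)^p\big(3\varepsilon\omega^2+3\varepsilon^2\omega\xi+\varepsilon^3\xi^2\big)\pmod{p^4}.$$
Theorem 2 gives $s_2(F_pf)\equiv s_2(Vf)-p^3t^ps_2(\mathcal E)\pmod{p^4}$. Subtracting proves (6), with
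$$\xi\Delta\equiv-t^p\Big(\xi s_2(\mathcal E)-\tfrac16\mathcal G^p(\omega_1^3-\omega^3)\Big)\pmod p.$$
Finally, $\xi s_2(\mathcal E)=s_3(\mathcal E)+\frac16(\partial^3\mathcal E)\omega^3$. Substituting (2) yields (7). ∎

## 4. All CM points

Fix an isomorphism $\mathbb C\cong\mathbb C_p$. Let $\tau$ be imaginary quadratic, of discriminant $d_\tau$ prime to $p$. The corresponding elliptic curve is the canonical lift of its reduction, in the sense of Serre–Tate if $p$ splits and of Gross [G] if $p$ is inert. So it is defined over $W$, together with its endomorphisms.

Choose $\Omega$ such that, with $L_d=\Omega(\mathbb Z+d\tau\mathbb Z)$, the pair $(\mathbb C/L_1,dz)$ is defined over $W$ with good reduction. The point $\Omega/6$ then gives a point of $Y(W)$.

Take the frame in which $\omega=dz$ and $\xi$ spans the other eigenline of the complex multiplication. At this frame, a quasimodular form $g$ of weight $k$ has the value $(2\pi i/\Omega)^kg^*(\tau)\in W$. Here $g^*$ is obtained by replacing $E_2$ by $E_2-3/(\pi\operatorname{Im}\tau)$; see [K2]. If $g$ has level one, we write this value as $g(L_1)$. The value of $g(d\tau)$ is then $g(L_d)$.

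Frobenius commutes with endomorphisms. It therefore preserves the two eigenlines if $p$ splits and exchanges them if $p$ is inert. This observation was used for congruences modulo $p^2$ in [CDLNS]. Since $\det\varphi=p$, there is a unit $\alpha$, respectively $\beta$, such that
$$\text{split: }\ \varphi\omega=p\alpha^{-1}\omega,\ \ \varphi\xi=\alpha\xi;\qquad\quad\text{inert: }\ \varphi\omega=p\beta\xi,\ \ \varphi\xi=-\beta^{-1}\omega.$$

**Theorem 3.** Evaluate all forms at this frame. Put $\lambda=\partial f$ and $S_j=\sum_{n<p}n^ju_nt^n$. The following congruences hold modulo $p^4$.

(i) If $p$ splits, then $A$ is a unit and
$$S_0\equiv\frac{\alpha^2F}{\sigma(F)}-p^3t^pF\sum_{d\mid6}e_d\rho^+(L_d),$$
$$\lambda S_0+\frac\Lambda FS_1\equiv p\,\sigma(\lambda)-p^3t^p\frac{\partial\mathcal E}A.$$

(ii) If $p$ is inert, then $\partial A\equiv\beta^{-1}\pmod p$ is a unit and
$$S_0\equiv\frac{p^2}4\beta^2F\,\sigma\big(F(R+\lambda^2)\big)-p^3t^pF\sum_{d\mid6}e_d\rho^-(L_d),$$
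$$\lambda S_0+\frac\Lambda FS_1\equiv-p\,\sigma(\lambda)-p^3t^p\frac{\partial^2\mathcal E}{2\,\partial A}.$$

In each case the numbers $\rho^\pm(L_d)$ that occur lie in $W$.

*Proof.* By (4),
$$s_2(f)=F^{-1}\xi^2-\lambda\omega\xi+\tfrac14F(R+\lambda^2)\omega^2.$$
In $s_2(F_pf)$, the coefficients of $\xi^2$ and $\omega\xi$ are $S_0/F$ and $-(\lambda S_0+\Lambda S_1/F)$.

Suppose $p$ splits. Then $\xi_1=\alpha\xi\equiv A\xi$, and $\omega_1$ is a multiple of $\omega$. Comparing the coefficients of $\xi^3$ and $\omega\xi^2$ in (7) gives
$$\Delta\equiv-\frac{t^p}A\big(\mathcal E\,\xi^2-\partial\mathcal E\,\omega\xi\big)\pmod{p,\ \omega^2}.$$

Suppose $p$ is inert. Then $\xi_1=-\beta^{-1}\omega\equiv-(\partial A)\omega$, and $\omega_1$ is a multiple of $\xi$. Comparing the coefficients of $\omega\xi^2$ and $\omega^2\xi$ gives
$$\Delta\equiv-\frac{t^p}{\partial A}\big(\partial\mathcal E\,\xi^2-\tfrac12\partial^2\mathcal E\,\omega\xi\big)\pmod{p,\ \omega^2}.$$

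The modular forms $A(d\tau)$ and $A(\tau)$ are congruent modulo $p$. Hence $A(L_d)\equiv A(L_1)$ and $d\,(\partial A)(L_d)\equiv(\partial A)(L_1)$. This proves the integrality claim. It also gives
$$\mathcal E/A\equiv\sum e_d\rho^+(L_d)\ \text{ in case (i)},\qquad \partial\mathcal E/\partial A\equiv\sum e_d\rho^-(L_d)\ \text{ in case (ii)}.$$
Now compare the coefficients of $\xi^2$ and $\omega\xi$ in (6). ∎

In particular, suppose that $t$ is rational, that $Q=1-2at+ct^2$ is a $p$-adic unit, and that $\delta=\lambda F/\Lambda$ is rational. Since $(\Lambda/F)^2=Q$, Theorem 3 gives the Ramanujan-type supercongruence
$$\sum_{n<p}(n+\delta)u_nt^n\equiv\Big(\frac{d_\tau Q}p\Big)\delta p\pmod{p^3}$$
for inert primes as well as split ones.

## 5. Proof of Theorem 1

### 5.1. Frobenius constants

We need two transformation rules.

- If $L'\subset L$ has index $n$ prime to $p$, then the isogeny $\mathbb C/L'\to\mathbb C/L$ pulls $(\omega,\xi)$ back to $(\omega',n\xi')$. So $\alpha(L')=\alpha(L)$ and $\beta(L')=n\beta(L)$.
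- *Twisting by* $\kappa\in W^\times$ means replacing $L$ by $\kappa^{-1/2}L$. This multiplies values of weight $k$ by $\kappa^{k/2}$. It multiplies $\alpha^2$ by $\sigma(\kappa)/\kappa$ and $\beta^2$ by $1/(\kappa\sigma(\kappa))$.

Let $C_6$ be the curve $y^2=4x^3-4$, and let $C_4$ be $y^2=4x^3-4x$. On both, the CM frame is $(dx/y,\,x\,dx/y)$. The next lemma is a case of Katz's limit method [K3]. We include the proof to fix the normalization.

**Lemma 2.** If $n\in\{4,6\}$ and $p\equiv-1\pmod n$, then the constant $\beta$ of $C_n$ is
$$\beta_n=\frac{\Gamma_p(\frac12)\Gamma_p(\frac1n)}{n\,\Gamma_p(\frac12+\frac1n)}.$$

*Proof.* Put $x=z^{-2}$, $y=-2z^{-3}\sqrt{1-z^n}$ and $c_m=(\frac12)_m/m!$. Then
$$\omega=\sum_m c_mz^{nm+1}\frac{dz}z,\qquad\xi=\sum_m c_mz^{nm-1}\frac{dz}z.$$
Restrict to the $p$-adic completion of $W((z))$. Modulo exact forms, $\varphi$ acts there through $z\mapsto z^p$. The coefficient of $z^N\,dz/z$ in an exact form is divisible by $N$.

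Take $m=(p^{2j}-1)/n$ and $m'=pm+(p+1)/n$. Comparing the coefficients of $z^{p^{2j+1}}dz/z$ in $\varphi\omega=p\beta\xi$ gives
$$c_m\equiv\beta c_{m'}\pmod{p^{2j}}.$$
The base $p$ digits of $m$ alternate between $p-\frac{p+1}n$ and $\frac{p+1}n-1$. By Kummer's theorem, $c_m=4^{-m}\binom{2m}m$ has valuation $j$.

The factors divisible by $p$ in $(\frac12)_{m'}$ have product $p^m(\frac12)_m$. Those in $m'!$ have product $p^mm!$. Hence
$$\frac{c_m}{c_{m'}}=\frac{\Gamma_p(\frac12)\Gamma_p(1+m')}{\Gamma_p(\frac12+m')\Gamma_p(1)},$$
and this unit is congruent to $\beta$ modulo $p^j$. Let $j\to\infty$, so that $m'\to1/n$. ∎

By the reflection formula,
$$\beta_6^2=(-1)^{(p+1)/2}\,\Gamma_p(\tfrac16)^2\Gamma_p(\tfrac13)^2/36,\qquad\beta_4^2=\Gamma_p(\tfrac14)^4/16.\tag{8}$$

### 5.2. The lattices

In our normalization $E_4=12g_2$, $E_6=-216g_3$, and $G_k(L)=\frac{(k-1)!}2\sum_{0\ne w\in L}w^{-k}$ for $k\ge4$.

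Let $L$ be square or hexagonal, so that $G_2(L)=0$. Let $z_0$ have order $n\in\{2,3\}$ in $\mathbb C/L$. Then
$$G_k\big(n(L+\mathbb Zz_0)\big)=n^{-k}\Big(G_k(L)+\frac{n-1}2\wp_L^{(k-2)}(z_0)\Big).\tag{9}$$
For $k\ge4$ this follows by splitting the sum into cosets. For $k=2$ it is the classical expression of $nE_2(n\tau)-E_2(\tau)$ by division values of $\wp$. We apply (9) with $\wp''=6\wp^2-g_2/2$ and $\wp^{(4)}=120\wp^3-18g_2\wp-12g_3$.

**Domb case.** Put $\mathfrak o=\Omega_0\mathbb Z[e^{2\pi i/3}]$ and $\mathfrak m=\Omega_0\mathbb Z[\sqrt{-3}]$. Choose $\Omega_0$ so that $\wp_{\mathfrak o}(\Omega_0/2)=-\frac13$. Then $\mathfrak o$ is the twist of $C_6$ by $\kappa=-\frac13$. By (9),
$$(E_2,E_4,E_6)(\mathfrak m)=(1,5,11).$$

**AZ case.** Put
$$\mathfrak o=\Omega_0\mathbb Z[i],\quad\mathfrak o'=\mathfrak o/(1-i),\quad\mathfrak m=3\mathfrak o+\Omega_0\mathbb Z,\quad\mathfrak n=3\mathfrak o'+\Omega_0\mathbb Z.$$
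Choose $\Omega_0$ so that $x_0=\wp_{\mathfrak o}(\Omega_0/3)=-\frac34$. Write $g_2(\mathfrak o)=4\kappa^2$, so that $\mathfrak o$ is the twist of $C_4$ by $\kappa$.

The 3-division equation is $3x_0^4-6\kappa^2x_0^2-\kappa^4=0$. The ratio $x_0^2/\kappa^2$ is scale invariant, and it is positive for $\mathbb Z[i]$. Hence $\kappa^2=\frac9{16}(2\sqrt3-3)$, which is a unit in $W$. By (9),
$$(E_2,E_4,E_6)(\mathfrak m)=(2,\,19-6\sqrt3,\,98-42\sqrt3).$$

Let a bar denote $\sqrt3\mapsto-\sqrt3$, and put $\mu=(\sqrt3-1)^2$. Then
$$\wp_{\mathfrak o'}(\Omega_0/3)=x_0-\kappa^2/x_0=\mu x_0,\qquad g_2(\mathfrak o')=-16\kappa^2=\mu^2\,\overline{g_2(\mathfrak o)}.$$
So (9) gives $E_k(\mathfrak n)=\mu^{k/2}\overline{E_k(\mathfrak m)}$ for $k=2,4,6$.

### 5.3. The four points

Put $X_j(\tau)=E_2(\tau)-jE_2(j\tau)$. Comparing expansions through $q^2$, which is Sturm's bound, gives
$$\text{Domb:}\quad F=\frac{X_3(\tau)-4X_3(2\tau)}6,\quad tF=\frac{X_3(\tau)-X_3(2\tau)}{24};$$
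$$\text{AZ:}\quad F=\frac{X_2(\tau)-9X_2(3\tau)}8,\quad tF=\frac{X_2(3\tau)-X_2(\tau)}{24}.$$
If $F=\prod\eta_d^{r_d}$, then $\lambda=-\frac1{24F}\sum_d d\,r_dE_2(L_d)$. Substituting the values of $E_2$ from §5.2 gives the following table, for a suitable $\Omega$ in each row. The first two rows are Domb and the last two are AZ.

| $\tau$ | $(L_1,L_2,L_3,L_6)$ | $t$ | $F$ | $\lambda$ | $R+\lambda^2$ |
|---|---|---|---|---|---|
| $\frac{3+\sqrt{-3}}6$ | $(\frac{\mathfrak o}{\sqrt{-3}},\frac{\mathfrak m}{\sqrt{-3}},\mathfrak o,\mathfrak m)$ | $\frac1{16}$ | $4$ | $0$ | $-\frac14$ |
| $\frac{3+\sqrt{-3}}{12}$ | $(\frac{\mathfrak m}{\sqrt{-3}},\frac{2\mathfrak o}{\sqrt{-3}},\mathfrak m,2\mathfrak o)$ | $\frac14$ | $-1$ | $0$ | $2$ |
| $\frac{1+i}2$ | $(\mathfrak o',\mathfrak o,\mathfrak n,\mathfrak m)$ | $-\frac1{27}$ | $\frac92(\sqrt3-1)$ | $\frac{\sqrt3}9$ | $-\frac2{27}$ |
| $\frac{3+i}6$ | $(\mathfrak n,\mathfrak m,3\mathfrak o',3\mathfrak o)$ | $-\frac13$ | $-\frac12(\sqrt3-1)$ | $\sqrt3$ | $10$ |

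All these lattices are related to $\mathfrak o$ by isogenies of degree prime to $p$. Theorem 3 therefore applies to each row.

**Correction terms.** Let $\rho$ be the relevant function $\rho^\pm$. It has weight $-2$, so $\rho(zL)=z^2\rho(L)$. The extra automorphisms force $\rho(\mathfrak o)=\rho(\mathfrak o')=0$. Also $\rho(\mathfrak n)=\overline{\rho(\mathfrak m)}/\mu$. Thus $tF\sum e_d\rho(L_d)$ equals, in the four rows,
$$\tfrac14(8+8)h_p=4h_p,\qquad-\tfrac14(-24-24)h_p=12h_p,$$
$$\tfrac{1-\sqrt3}6\Big(\tfrac{12}\mu\overline{\rho(\mathfrak m)}-6\rho(\mathfrak m)\Big)=h'_p,\qquad\tfrac{\sqrt3-1}6\Big(-\tfrac{84}\mu\overline{\rho(\mathfrak m)}+42\rho(\mathfrak m)\Big)=7h'_p.$$
These are $p$-integral by Theorem 3. Since $t^p\equiv t\pmod p$, they are the stated corrections.

**Inert main terms.** By §5.1, the ratio $\beta(L_1)/\beta(\mathfrak o)$ equals $\frac13,\frac23,\frac12,\frac32$ in the four rows.

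In the Domb case $\beta(\mathfrak o)^2=9\beta_6^2$. The main terms of Theorem 3(ii) are then $-p^2\beta_6^2$ and $2p^2\beta_6^2$.

In the AZ case put $v=(\sqrt3-1)/\kappa$. Then $v^4=3(32/27)^2$. Hence $(v\sigma(v))^4=9(32/27)^4$ and $v\sigma(v)\equiv v^{p+1}\equiv\frac{32}{27}r\pmod p$. It follows that $v\sigma(v)=\frac{32}{27}r$. The main terms are
$$-\tfrac3{32}\,v\sigma(v)\,p^2\beta_4^2=-\tfrac19rp^2\beta_4^2,\qquad\tfrac{45}{32}\,v\sigma(v)\,p^2\beta_4^2=\tfrac53rp^2\beta_4^2.$$
By (8), these four numbers are $M_1,\dots,M_4$.

**Split main terms.** Let $\alpha_0$ be the unit root of Frobenius of $C_6$ or $C_4$ over $\mathbb F_p$. It is an element of norm $p$ in $\mathbb Z[e^{2\pi i/3}]$ or $\mathbb Z[i]$. By §5.1, the main term of Theorem 3(i) is
$$M=\alpha_0^2\,\frac{F/\kappa}{\sigma(F/\kappa)}.$$
Since $(F/\kappa)^4\in\mathbb Q$, the ratio $M/\alpha_0^2$ is a fourth root of unity.

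With $x,y$ as in §1, let $N$ be $(x+y\sqrt{-3})^2$, $(x+3yi)^2$ or $-\frac12(x+3yi)^2$, as appropriate. Choose the sign of $y$ so that $N$ is a $p$-adic unit. By unique factorization, $N/\alpha_0^2$ is a twelfth root of unity. Moreover $N+p^2/N=m$, where $m$ is $m_p$ or $m'_p$.

By (1) and Theorem 3, $M\equiv m\equiv N\pmod p$. The twelfth roots of unity are distinct modulo $p$, so $M=N$. Finally,
$$N=m-p^2/N\equiv m-p^2/m\pmod{p^4}.$$
This proves Theorem 1. ∎

## 6. Proof of the Corollary

For $p\equiv1\pmod4$, the conjectured values are $4x^2-2p-\frac{p^2}{4x^2}$ and $2p-2x^2+\frac{p^2}{2x^2}$. These are the reductions of $m'_p-p^2/m'_p$ modulo $p^3$.

Let $p\equiv3\pmod4$. Write $[x]=\Gamma_p(x)$ and $\chi=(\frac2p)$, and let $\langle x\rangle\in\{1,\dots,p\}$ be the residue of $x$. The reflection and multiplication formulas give
$$[x][1-x]=(-1)^{\langle x\rangle},\qquad\prod_{j=0}^{n-1}\big[x+\tfrac jn\big]\equiv n^{1-\langle nx\rangle}[nx]\prod_{j=1}^{n-1}\big[\tfrac jn\big]\pmod p.$$
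In particular $[\frac12]^2=1$, $[\frac14][\frac34]=\chi$ and $[\frac13][\frac23]=(\frac3p)$. Taking $n=3$ and $x=\frac1{12}$ gives
$$[\tfrac1{12}][\tfrac5{12}]\equiv(\tfrac3p)\,r\,[\tfrac14]^2\pmod p.$$
Put $C=\binom{\lfloor p/3\rfloor}{\lfloor p/12\rfloor}$.

If $p\equiv7\pmod{12}$, take $n=2$ with $x=\frac5{12}$ and $x=\frac13$. This gives $[\frac5{12}][\frac{11}{12}]\equiv-\chi[\frac23]^2$. Since $[\frac1{12}][\frac{11}{12}]=-\chi$, we get $[\frac5{12}]/[\frac1{12}]\equiv[\frac23]^2$. Hence
$$C^{-2}\equiv[\tfrac5{12}]^2[\tfrac54]^2/[\tfrac23]^2\equiv-\tfrac r{16}[\tfrac14]^4\pmod p.$$

If $p\equiv11\pmod{12}$, take $n=2$ with $x=\frac1{12}$ and $x=\frac16$. This gives $[\frac1{12}][\frac7{12}]\equiv2\chi[\frac13]^2$. Since $[\frac5{12}][\frac7{12}]=\chi$, we get $[\frac1{12}]/[\frac5{12}]\equiv2[\frac13]^2$. Hence
$$C^{-2}\equiv[\tfrac1{12}]^2[\tfrac54]^2/[\tfrac13]^2\equiv\tfrac r8[\tfrac14]^4\pmod p.$$

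In both cases $\gamma p^2C^{-2}\equiv\frac5{48}rp^2[\frac14]^4=M_4\pmod{p^3}$. The Corollary now follows from Theorem 1. ∎
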